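\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\crit}{crit}

\title{Conjugacy to a smooth interval map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask when a topologically exact interval map, with an arbitrary set
of turning points, is conjugate to a smooth map. For maps satisfying a
topological Collet--Eckmann condition we give the answer in every class
$C^r$, $1\le r\le\infty$. For finite $r$ a model exists if and only if
the entropy is finite. For $r=\infty$ it exists if and only if the
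critical set has zero entropy. The Collet--Eckmann condition and finite
entropy together characterize the maps conjugate to $C^r$ maps,
$1<r<\infty$, with exponential shrinking of components. Finally, we show
that without this condition every real $r\ge1$ occurs as the best
smoothness in a conjugacy class.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

An exact (that is, locally eventually onto) interval map with finitely
many turning points has two classical models. By the theorem of
Parry~\cite{Parry}, extended by Milnor and Thurston~\cite{MT}, it is
conjugate to a map of constant slope. If none of its turning points is
periodic, it is also conjugate to a polynomial restricted to an interval
(see~\cite{MT}, \cite{MvS}).

The fate of the first model for maps with infinitely many turning points
has been studied closely. Bobok~\cite{Bobok} in the Markov case, and
Misiurewicz and Roth~\cite{MR} for all countably piecewise monotone
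maps, reduced its existence to a linear eigenvalue problem. The latter
paper shows that this problem may have no solution, even for a
transitive map. Bobok and Bruin~\cite{BB} related its solvability to the
Vere-Jones classification, and Bobok and Roth~\cite{BR} studied the best
Lipschitz constant in a conjugacy class.

Here we take up the second model. Polynomials have to be replaced by
$C^r$ or $C^\infty$ maps, so the question is which interval maps are
smooth in a suitable coordinate. There are known obstructions. The
entropy has to be finite, and by the estimates of Yomdin~\cite{Yomdin}
and Buzzi~\cite{Buzzi} the critical set of a $C^\infty$ map carries no
entropy. There are also many smooth maps with infinitely many turning
points that were built by hand, for instance in~\cite{Buzzi}
and~\cite{Ruette}. However, we know of no general existence theorem for
$r>1$.

If only the variable in the domain is changed, the problem was solved by
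Laczkovich and Preiss~\cite{LP}. A conjugacy changes both variables at
once. To smooth a turning point we must stretch its neighborhood. Then
we must stretch all intervals that are mapped there, and some of them
contain other turning points. In contrast to the constant slope problem,
this one is nonlinear.

We solve it for maps that satisfy the topological Collet--Eckmann (TCE)
condition. In our setting this condition says that periodic orbits do
not come too close to the turning points on average, where closeness is
measured by the dynamics. It allows recurrent turning points. We do not
assume a Markov property, and the closure of the set of turning points
may be uncountable. We prove that an exact TCE map of finite entropy is
conjugate to a $C^r$ map for every finite $r$. We also prove that an
exact TCE map is conjugate to a $C^\infty$ map if and only if its
critical entropy is zero. Thus, in this class the known obstructions are
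the only ones, and a map that has a Lipschitz model, such as one of
constant slope, has models of every finite smoothness.

The TCE condition is the right assumption in two senses. First, for
finite $r$ our models have exponential shrinking of components, and we
show that this property forces TCE when $r>1$. So we get a topological
characterization of such smooth maps among all exact maps. Second,
without TCE both results fail. For every real $r\ge1$ we construct an
exact $C^r$ map of zero critical entropy that is not conjugate to any
$C^s$ map with $s>r$. This is a counterpart, for a single interval map,
of the theorems of Harrison~\cite{Harrison} on surface diffeomorphisms
and of Kim and Koberda~\cite{KK} on groups. We do not have a criterion
for maps that are not TCE.

In Section~\ref{notation} we define our invariants, and in
Section~\ref{nec} we prove the necessary conditions. In
Section~\ref{cantor} we find a Cantor set that will take up most of the
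length of the interval. Section~\ref{models} contains the main estimate,
Theorem~\ref{maint}. In Section~\ref{conj} we construct the conjugacy
and prove the main results, Theorems~\ref{smooth} and~\ref{finite}. The
examples are in Section~\ref{examp}.

\section{Notation and definitions}\label{notation}

Let $I=[0,1]$. We write $|W|$ for the Lebesgue measure of $W$, $[x,y]$
for the interval with endpoints $x,y$ in either order, and $B(x,t)$ for
$(x-t,x+t)$. Other intervals are closed unless we say otherwise. For
non-integer $r$, class $C^r$ means that the derivative of order
$\lfloor r\rfloor$ is H\"older with exponent $r-\lfloor r\rfloor$.

Throughout, $f:I\to I$ is continuous and \emph{exact}: every
nondegenerate interval is mapped onto $I$ by some iterate. (Every mixing
$C^1$ map is exact, see~\cite{Book}.) The \emph{critical set} $C=C(f)$
consists of the points at which $f$ is not locally injective. It is
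closed and nonempty, and $f$ is strictly monotone on each component of
its complement.

The \emph{covering time} $\tau(W)$ of an interval $W$ is the least
$n\ge0$ with $f^n(W)=I$. It is infinite if $W$ is a point. We write
$\tau(x,y)=\tau([x,y])$. By exactness and uniform continuity,
$\tau(W)\to\infty$ if and only if $|W|\to0$. Fix an integer $b\ge1$ such
that $\tau(W)\le b$ whenever $|W|\ge1/2$. If two intervals cover $I$,
one of them has length at least $1/2$. This gives the second of the
inequalities
\begin{equation}\label{tri}
\begin{gathered}
\tau(f(x),f(y))\ge\tau(x,y)-1,\\
\tau(x,z)\ge\min\{\tau(x,y),\tau(y,z)\}-b.
\end{gathered}
\end{equation}
By induction, if $\tau(f(y_j),y_{j+1})\ge n$ for $0\le j<m$, then
\begin{equation}\label{pseudo}
\tau(f^j(y_0),y_j)\ge n-2bj\qquad\text{for }0\le j\le m.
\end{equation}

For a nonempty closed set $Z\subset I$ put
\[
\rho_Z(x)=\max_{z\in Z}\tau(x,z).
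\]
This is a dynamical substitute for minus the logarithm of the distance
to $Z$. It is finite exactly when $x\notin Z$, and by~\eqref{tri},
\begin{equation}\label{rho}
\rho_Z(x)\ge\min\{\rho_Z(y),\tau(x,y)\}-b.
\end{equation}
We say that $Z$ is \emph{avoided} if the averages of $\rho_Z$ over all
periodic orbits are bounded by one finite constant. We say that $f$ is
\emph{TCE} if $C$ is avoided.

Let $\NN_Z(n)$ be the largest number of intervals with disjoint
interiors and endpoints in $Z$ that are mapped onto $I$ by $f^n$. It is
finite. Such intervals form a horseshoe, so $\NN_Z(n)\le e^{nh(f)}$,
where $h$ is the topological entropy (see~\cite{ALM}). The
\emph{critical entropy} is
\[
h_c(f)=\limsup_{n\to\infty}\frac1n\log\big(1+\NN_C(n)\big).
\]
It is a variant of the entropy of the critical points used
in~\cite{Buzzi} and~\cite{BuR}. Both $h_c$ and the TCE condition are
invariants of conjugacy.

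Finally, $f$ \emph{shrinks exponentially} if there is $a>0$ such that
$|W|=O(e^{-a\tau(W)})$ for all intervals $W$. For exact maps this is the
usual exponential shrinking of components. It depends on the coordinate.

\begin{lemma}\label{scale}
For every $x\in I$ and $n\ge0$ there is an interval $W\ni x$ with
$n\le\tau(W)\le n+b$.
\end{lemma}

\begin{proof}
Take a shortest interval $W\ni x$ with $f^{n+b}(W)=I$. It is the union
of a shorter interval containing $x$ and an adjacent interval that is as
short as we like. Both have covering times larger than $n+b$, so
$\tau(W)\ge n$ by~\eqref{tri}.
\end{proof}

\begin{lemma}\label{average}
If $Z$ is avoided, then there is an integer $M\ge1$ such that
\[
\sum_{j=0}^{n-1}\min\{\rho_Z(f^j(x)),n\}\le Mn
\qquad\text{for all }x\in I,\ n\ge1.
\]
\end{lemma}

\begin{proof}
Take $W\ni x$ with $2n\le\tau(W)\le2n+b$. It contains a fixed point $y$
of $f^{2n+b}$. For $j<n$ we have $\tau(f^j(x),f^j(y))\ge n$, so
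by~\eqref{rho} the $j$-th term is at most $\rho_Z(f^j(y))+b$. Now sum
over the orbit of $y$.
\end{proof}

\begin{remark}\label{usual}
The TCE condition was introduced for maps with finitely many critical
points (see~\cite{NP}, \cite{RL}). Consider an exact smooth map whose
cycles are hyperbolic repelling and whose derivative vanishes only at
finitely many non-flat turning points. For such a map our condition is
equivalent to the usual one. It implies the usual one by
Lemma~\ref{average}. The usual one implies exponential shrinking
by~\cite{RL}, and hence ours by Theorem~\ref{necessary} below. We will
not use this equivalence.
\end{remark}

\begin{remark}\label{nonrec}
Suppose that there are a neighborhood $V$ of $C$ and a number $D$ such
that every orbit starting in $C$ visits $V$ at most $D$ times. Then $f$
is TCE. Indeed, choose $L$ such that $\rho_C\ge L-b$ only in $V$. Given
$x$ and $k$, consider the times $0\le j<k$ with
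$\rho_C(f^j(x))\ge k-j+L$. The critical point that realizes the maximum
at the first of them has an orbit that is in $V$ at all of them. So there
are at most $D$ such times. Averaging over $k$, we see that the average
of $\rho_C$ over a periodic orbit is at most $L+D$.
\end{remark}

\section{Necessary conditions}\label{nec}

The necessary conditions are elementary. The following lemma is the
simplest case of Yomdin's estimates.

\begin{lemma}\label{Rolle}
Let $g:I\to I$ be of class $C^s$, where $1\le s<\infty$. There is
$L\ge1$ such that $|g(J)|\le L|J|^s$ for every interval $J$ that contains
$\lceil s\rceil$ points of $C(g)$. If $n$ intervals with disjoint
interiors and endpoints in $C(g)$ have images of length at least
$t\in(0,1]$, then $n\le2\lceil s\rceil(L/t)^{1/s}$.
\end{lemma}

\begin{proof}
Let $l=\lceil s\rceil-1$. Since $g'=0$ on $C(g)$, Rolle's theorem gives
a zero in $J$ of each of $g',\dots,g^{(l)}$. The function $g^{(l)}$ is
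H\"older with exponent $s-l$, and integration gives the first claim. For
the second one, apply the first to the convex hulls of
$\lfloor n/\lceil s\rceil\rfloor$ groups of $\lceil s\rceil$ consecutive
intervals. Each hull has length at least $(t/L)^{1/s}$.
\end{proof}

\begin{theorem}\label{necessary}
Let $g$ be an exact $C^s$ map, $1\le s<\infty$, and let
$\Lambda=\max|g'|$. Then $h(g)\le\log\Lambda$ and
$h_c(g)\le\frac1s\log\Lambda$. If $s>1$ and $g$ shrinks exponentially,
then $g$ is TCE.
\end{theorem}

\begin{proof}
The first bound holds for all Lipschitz interval maps. An interval
mapped onto $I$ by $g^n$ has image under $g$ of length at least
$\Lambda^{-n}$, so the second bound follows from Lemma~\ref{Rolle}.

If $s>1$, then $g'$ is H\"older and vanishes on $C(g)$. Thus exponential
shrinking gives constants $a,a'>0$ with
$\log|g'|\le a'-a\rho_{C(g)}$. An exact map has no attracting cycle, so
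the average of $\log|g'|$ over each periodic orbit is nonnegative. Hence
the average of $\rho_{C(g)}$ is at most $a'/a$.
\end{proof}

\section{A Cantor set}\label{cantor}

In our models the laps will be very steep, and so their total length will
be small. The rest of the length will be put on a Cantor set $K$, where
the derivative will vanish. A short interval at a critical value has to
stay short for a long time, so it must not reach $K$ too early. The
critical orbits may be dense, and therefore $K$ has to be chosen with
care. In this section $f$ is TCE.

\begin{lemma}\label{initial}
There is an integer $L$ such that for every $n\ge1$ there is $c\in C$
with $\tau(f^j(c'),c)<Ln$ for all $c'\in C$ and $1\le j\le n$.
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{average} for $C$, and put $L=(2b+1)(M+1)$.
Suppose that the claim fails for some $n$. Going backwards from any
critical point, we find $c_0,\dots,c_M\in C$ and $1\le j_i\le n$ with
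$\tau(f^{j_i}(c_i),c_{i+1})\ge Ln$. Concatenating the pieces of orbits, we
get a sequence $y_0,\dots,y_m$ with $m\le Mn$, which has $M+1$ terms in
$C$. Put $t=(M+1)n$. By~\eqref{pseudo},
$\tau(f^j(y_0),y_j)\ge Ln-2bMn\ge t$. Thus $\rho_C(f^j(y_0))\ge t$ for
$M+1$ values of $j<t$. This contradicts Lemma~\ref{average}.
\end{proof}

\begin{lemma}\label{K}
There are a Cantor set $K\subset(0,1)$, a nonatomic probability measure
$\nu$ on $K$, and an integer $L_1$, such that $Z=C\cup K$ is avoided and
\begin{equation}\label{late}
\tau(f^j(z),y)\le L_1j\qquad\text{for all }z\in Z,\ y\in K,\ j\ge1.
\end{equation}
Moreover, we can have either one of the following properties:
\begin{enumerate}
\item[(i)] $\NN_Z(n)\le\NN_C(n)+4n$ for all $n\ge1$;
\item[(ii)] $\nu(W)=O(e^{-a\tau(W)})$ for some $a>0$ and all intervals
$W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $l$ such that two disjoint intervals in $(0,1)$ are mapped onto
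$I$ by $f^l$. With $L$ from Lemma~\ref{initial}, put
\[
\lambda=2L+3+2b+l,\qquad n_i=\lambda^i,\qquad t_i=(2L+2)n_i
\qquad(i\ge1).
\]
Choose $c_i\in C$ such that
\begin{equation}\label{ci}
\tau(f^j(c'),c_i)<2Ln_i\qquad\text{for }c'\in C,\ 1\le j\le2n_i,
\end{equation}
and an interval $B_i\ni c_i$ with $t_i\le\tau(B_i)\le t_i+b$.

We construct generations of disjoint intervals, such that $f^{n_i}$ maps
each interval of generation $i$ onto $B_i$. Generation 1 is one interval
in $(0,1)$. Let $k_i=1$ if we want (i), and $k_i=n_i$ if we want (ii). An
interval $J$ of generation $i$ has $n_i<\tau(J)\le n_i+t_i+b$. Since
$n_i+t_i+b+lk_i\le n_{i+1}$, it contains $2^{k_i}$ disjoint intervals
mapped by $f^{n_{i+1}}$ onto $B_{i+1}$. We put them in generation $i+1$.
Let $K$ be the set of points that lie in an interval of every
generation. Let $\nu$ give equal masses to all intervals of the same
generation.

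For (i), take the least $i$ with $n\le n_i$. Generation $i$ has
$2^{i-1}\le n$ intervals. An interval with $\tau\le n$ and an endpoint
in $K$ must contain an endpoint of one of them. So at most $4n$ such
intervals can have disjoint interiors. For (ii), note that if
$\tau(W)>n_{i+1}$ and $i\ge2$, then $W$ contains no interval of
generation $i$. It meets at most two of them, so
$\nu(W)\le2\cdot2^{-n_{i-1}}$. Now take the largest such $i$.

Let us prove~\eqref{late}. Take the least $i$ with $j\le n_i$, and
suppose that $\tau(f^j(z),y)\ge n_i+t_i$. Since $f^{n_i}(y)\in B_i$, we
get $\tau(f^{j+n_i}(z),c_i)\ge t_i-b$. If $z\in C$, this
contradicts~\eqref{ci}. If $z\in K$, then also
$\tau(f^{j+n_i}(z),f^j(c_i))\ge t_i-n_i$. So
$\tau(f^j(c_i),c_i)\ge t_i-n_i-2b\ge2Ln_i$, which again
contradicts~\eqref{ci}. Thus $\tau(f^j(z),y)<n_{i+1}\le\lambda^2j$.

It remains to show that $K$ is avoided, because
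$\rho_Z\le\rho_C+\rho_K$. If $\rho_K(x)\ge3n_i$, then
$\tau(f^{n_i}(x),c_i)\ge2n_i-b\ge n_i$. Therefore
\[
\rho_K(x)\le3\lambda+3\lambda\sum_{i\ge1}n_i\,
\mathbf 1\{\rho_C(f^{n_i}(x))\ge n_i\}.
\]
When we average over a periodic orbit, we may drop $f^{n_i}$. We have
$\sum_in_i\mathbf 1\{\rho_C\ge n_i\}\le2\rho_C$, so the averages of
$\rho_K$ are bounded.
\end{proof}

\section{Model maps}\label{models}

In this section we do not use $f$. We study maps whose derivative is a
prescribed function of, roughly, the distance to its own zero set.

A \emph{profile} is a function on $[0,\infty)$ of one of the forms
\[
\Theta(t)=t^p\qquad\text{or}\qquad
\Theta(t)=t\prod_{i\ge1}\frac{t(1+\delta_i)}{t+\delta_i},
\]
where $p\ge1$ is an integer, $\delta_i>0$ and $\sum\delta_i<\infty$. We
call the second form \emph{flat}. In both cases $\Theta(1)=1$, and
$\log(\Theta(t)/t)$ is concave and nondecreasing. The \emph{exponent}
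$t\Theta'(t)/\Theta(t)$ equals $p$ or
$1+\sum_i\delta_i/(t+\delta_i)$, so it is nonincreasing. If it is at most
$R$ at $t_0$, then $\Theta(\alpha t)\le\alpha^R\Theta(t)$ for
$\alpha\ge1$ and $t\ge t_0$. A flat profile is holomorphic in the right
half-plane, where it is $O(|t|^k)$ near 0 for each $k$. By Cauchy's
estimates, all its derivatives are $O(t^k)$ as $t\searrow0$.

A \emph{gauge} is a continuous, concave, strictly increasing, unbounded
function $\psi$ on $[0,\infty)$ with $0\le\psi(u)\le u/2$. We put
$\chi(e^{-u})=e^{-\psi(u)}$, $\chi(0)=0$, and $\chi(t)=1$ for $t\ge1$.
Then $\chi(t)\ge\sqrt t$ on $[0,1]$, and $t/\chi(t)$ is increasing.

Let $Y\subset I$ be a nonempty finite union of intervals and points, and
let $d(x)$ be the distance from $x$ to $Y$. Put
$q(x)=(x-y)(y'-x)/(y'-y)$ on each bounded component $(y,y')$ of
$\R\setminus Y$, and $q=d$ elsewhere. Then $d/2\le q\le d$, and $q$ is
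1-Lipschitz. We call the components of $I\setminus Y$ \emph{laps}. A
\emph{model} with parameter $A>1$ is a $C^1$ map $g:I\to I$ such that
for some $Y$,
\begin{equation}\label{model}
|g'|=A\,\Theta(q)\qquad\text{and}\qquad
\sum_{\text{laps }P}\chi(|P|)\le\frac14.
\end{equation}
In particular $|Y|\ge3/4$. If an interval $W\subset I$ meets each lap in
a set of length at most $t$, then by the second condition
\begin{equation}\label{sum}
|W\setminus Y|\le3t/\chi(t).
\end{equation}
If $W$ lies in the closure of a lap and $|W|=8t$, then $q\ge t$ on the
middle half of $W$, so
\begin{equation}\label{lap}
|g(W)|\ge4At\,\Theta(t).
\end{equation}

\begin{remark}\label{compact}
On each lap $|q'|\le1$, $|q''|\le1/q$ and $q'''=0$. So if
$\Theta(t)=t^p$, then $g^{(k+1)}=O(Aq^{p-k})$ on the laps for $k\le p$,
with constants that do not depend on $Y$. Thus the models with a given
$A$ form a relatively compact subset of $C^p$. If $\Theta$ is flat, the
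same computation shows this in $C^k$ for every $k$.
\end{remark}

Extend a model to a $C^1$ map of $\R$ with $|g'|=A\Theta(q)$. This map is
proper. On each component of $\R\setminus Y$, the function $\log|g'|$ is
the sum of $\log q$ and a concave function. So the Schwarzian derivative
satisfies
\begin{equation}\label{Sch}
Sg\le(\log|g'|)''\le(\log q)''\le-1/d^2.
\end{equation}
Let $H$ be a diffeomorphic inverse branch of an iterate of $g$, defined
on $B(x,t)$. Then $SH>0$, and $\omega=|H'|^{-1/2}$ solves
$\omega''+\frac12(SH)\omega=0$. So $\omega$ is positive and concave. This
gives the Koebe inequalities
\begin{equation}\label{Koebe}
(1+|v|/t)^{-2}\le\frac{|H'(x+v)|}{|H'(x)|}\le(1-|v|/t)^{-2}
\qquad(|v|<t).
\end{equation}

From now on assume that $A\ge\Theta(1/4)^{-2}$. Fix $x\in I$ and write
$x_j=g^j(x)$ and $q_j=q(x_j)$. Let $\crit(x,k)$ be the number of times
$0\le j<k$ such that $|g^{k-j}([x_j,y])|\le1/2$ for some $y\in Y$.

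Given $k$, let $V_k=B(x_k,1/4)$, and let $V_j$ be the component of
$g^{-1}(V_{j+1})$ containing $x_j$. These are bounded open intervals, and
at most $\crit(x,k)$ of $V_0,\dots,V_{k-1}$ meet $Y$. They may contain
very many laps, so their lengths are hard to follow. We follow instead
the increasing homeomorphisms
\[
T_j(t)=At\,\Theta(\max\{q_j,t\})
\]
of $[0,\infty)$. The ratio $T_j(t)/t$ is nondecreasing, and it equals
$|g'(x_j)|$ for $t\le q_j$. For $0<\sigma\le1/4$ put
\[
s_k(\sigma)=\sigma,\qquad s_j(\sigma)=T_j^{-1}(s_{j+1}(\sigma)),\qquad
s_j=s_j(1/4).
\]
We have $T_j(1/4)\ge\sqrt A/4$, so
$\sigma A^{-k}\le s_j(\sigma)\le1/4$. Call a time $j<k$
\emph{exceptional} if $V_j$ meets $Y$ or $s_j>q_j$.

\begin{lemma}\label{few}
For all integers $R,D\ge1$ there are $c\in(0,1)$ and an integer $D'$ with
the following property. If the exponent at $A^{-k}/4$ is at most $R$ and
$\crit(x,k)\le D$, then $V_j\supset B(x_j,cs_j)$ for all $j\le k$, and
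there are at most $D'$ exceptional times.
\end{lemma}

\begin{proof}
We go backwards from $k$. Suppose that $V_i\supset B(x_i,\alpha s_i)$
with $\alpha\le1$. On $B(x_{i-1},s_{i-1})$ we have
$|g'|\le A\Theta(q_{i-1}+s_{i-1})\le2^Rs_i/s_{i-1}$. So
$V_{i-1}\supset B(x_{i-1},2^{-R}\alpha s_{i-1})$. We use this when
$V_{i-1}$ meets $Y$.

Now let $j_0,\dots,i-1$ be a maximal run of times $j$ at which $V_j$
misses $Y$. Let $H_j:V_i\to V_j$ be the inverse branches. Put
$t=\alpha s_i$ and $t_j=t|H_j'(x_i)|$, so that $t_j\ge\alpha s_j$.
By~\eqref{Koebe}, $V_j\supset B(x_j,t_j/2)$. There are at most $D+1$
runs, so the first claim holds with $c=2^{-(R+1)(D+1)}$.

In the same run, $t_j\le2d(x_j)$. For $|v|\le t/2$, \eqref{Koebe} gives
\[
|H_j'(x_i+v)|\ge\frac{4t_j}{9t},\qquad
d(H_j(x_i+v))\le d(x_j)+t_j\le6q_j.
\]
By the chain rule and~\eqref{Sch}, on $B(x_i,t/2)$ we have
\[
SH_{j_0}=-\sum_{j=j_0}^{i-1}(Sg\circ H_j)(H_j')^2
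\ge\frac4{729\,t^2}\sum_{j=j_0}^{i-1}\Big(\frac{t_j}{q_j}\Big)^2.
\]
The equation $\omega''+\frac12(SH_{j_0})\omega=0$ has a positive solution
on this interval of length $t$. By Sturm's comparison theorem, the
right-hand side above is at most $2\pi^2/t^2$. So
$\sum(t_j/q_j)^2<4000$. Since $t_j\ge cs_j$, the run has fewer than
$4000/c^2$ times with $s_j>q_j$. We can take $D'=D+4000(D+1)/c^2$.
\end{proof}

At a time that is not exceptional, $T_j$ is linear on $[0,s_j]$. At an
exceptional time it raises ratios to a power at most $R+1$. So in the
situation of the lemma, if the exponent at $\sigma A^{-k}$ is at most
$R$, then
\begin{equation}\label{gain}
s_j(\sigma)\le(4\sigma)^\gamma s_j\quad\text{for }j\le k,
\qquad\text{where }\gamma=(R+1)^{-D'}.
\end{equation}

Fix an integer $M_1\ge1$. We say that $x$ is \emph{$m$-regular} if
\[
\sum_{k=1}^n\crit(x_i,k)\le M_1n\qquad\text{for all }i\ge0,\ 1\le n\le m.
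\]
We are ready for the main estimate. The idea that each time of bounded
criticality gives a definite gain comes from complex dynamics
(see~\cite{PR}). What matters here is that the gain is a power of $A$,
and that it does not depend on the number of laps.

\begin{theorem}\label{maint}
There are nonincreasing sequences $\kappa_R,\eps_R\in(0,1)$, depending
only on $M_1$, with the following property. Let
$u_0\ge-2\log\Theta(1/4)$. Let $R(u)$ be a nondecreasing function with
positive integer values such that for $u\ge u_0$,
\begin{equation}\label{slow}
\begin{gathered}
\text{the exponent at $e^{-2u}$ is at most $R(u)$},\\
1+\psi(2u)\le\eps_{R(u)}u.
\end{gathered}
\end{equation}
Let $g$ be a model with $\log A\ge u_0$, and let $m\ge1$. If an interval
$U\subset I$ contains an $m$-regular point and $|g^j(U)\cap Y|=0$ for
$0\le j<m$, then
\[
|U|\le\exp(-\kappa_{R(u)}u),\qquad\text{where }u=m\log A.
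\]
\end{theorem}

\begin{proof}
For each $R$ take $c$, $D'$, $\gamma$ as above with $D=8M_1$, and choose
$\kappa_R\le\gamma/(16(R+1))$. Write $R=R(u)$, $\kappa=\kappa_R$,
$E=2^{R+7}e^{\psi(2u)}$ and $\sigma=e^{-\kappa u/4}$. We choose $\eps_R$
so small that~\eqref{slow} implies
\begin{equation}\label{room}
E\le e^{\kappa u},\qquad\sigma<1/4,\qquad
(4E)^{D'+1}(4\sigma)^\gamma\le c/2.
\end{equation}
Let $x\in U$ be $m$-regular.

We start with one step. We claim that for $j<m$ and $t\ge e^{-2u}$,
\begin{equation}\label{step}
|g^{j+1}(U)|\le T_j(t)\qquad\text{implies}\qquad|g^j(U)|\le Et.
\end{equation}
Put $W=g^j(U)$ and $t'=2^{R+2}t$. If $q_j\ge t'$, take a subinterval of
$W$ that contains $x_j$ and has length $w=\min\{|W|,q_j/2\}$. On it
$q\ge q_j/2$, so $2^{-R}A\Theta(q_j)w\le T_j(t)=A\Theta(q_j)t$. Thus
$w\le2^Rt<q_j/2$, and $|W|=w\le Et$. If $q_j<t'$, then
$T_j(t)\le At'\Theta(t')$. By~\eqref{lap}, $W$ meets each lap in a set of
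length at most $8t'$. By~\eqref{sum}, $|W|\le24t'/\chi(8t')\le Et$. This
proves~\eqref{step}.

Now we use induction on $m$. If $m\le8$, take $t=A^{-1/(R+1)}$. Then
$T_0(t)\ge At^{R+1}=1$, so $|U|\le Et\le Ee^{-2\kappa u}\le e^{-\kappa u}$.

Let $m>8$. Call a time $l\in[1,m]$ good if $\crit(x,l)\le D$. At most
$m/8$ times are not good. So there is a good time $k\in[m/2,3m/4]$, and
there are at least $m/4$ good times before it.

Consider how $s_0$ changes when the final time moves from $l$ to $l+1$.
The new value is $s_0(\sigma_l)$, computed with the final time $l$, where
$\sigma_l=T_l^{-1}(1/4)$. Since $T_l(1/4)\ge\sqrt A/4$, we have
$4\sigma_l\le A^{-1/(2R+2)}$. So $s_0$ never increases, and
by~\eqref{gain} it is multiplied by at most $A^{-\gamma/(2R+2)}$ when $l$
is good. Hence for the final time $k$, which we fix from now on,
\[
s_0\le A^{-\gamma m/(8R+8)}\le e^{-\kappa u}.
\]

It remains to show that $|U|\le s_0$. Apply the induction hypothesis to
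$g^k(U)$ and $m-k\ge m/4$. Since $\kappa_{R(\cdot)}$ is nonincreasing, we
get $|g^k(U)|\le\sigma$. In particular $g^j(U)\subset V_j$ for $j\le k$.
Note also that $s_j(\sigma)\ge e^{-2u}$. Going backwards from $k$, we
show that
\[
|g^j(U)|\le\alpha\,s_j(\sigma),
\]
where $\alpha$ starts at 1, is multiplied by $E$ at each exceptional
time, and is multiplied by 4 over each maximal run of the other times.
Thus $\alpha\le(4E)^{D'+1}$, and by~\eqref{gain} and~\eqref{room} we
always have $\alpha s_j(\sigma)\le cs_j/2$.

At an exceptional time we use~\eqref{step} and
$\alpha T_j(t)\le T_j(\alpha t)$. For a run $j,\dots,i-1$, let
$H:V_i\to V_j$ be the inverse branch. The interval $g^i(U)$ lies within
distance $cs_i/2$ of $x_i$, while $V_i\supset B(x_i,cs_i)$.
By~\eqref{Koebe}, $|H'|\le4|H'(x_i)|$ on $g^i(U)$. Since
$s_j(\sigma)=|H'(x_i)|s_i(\sigma)$, the bound passes from $i$ to $j$. At
the end we get $|U|\le cs_0/2$.
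\end{proof}

\section{Smooth conjugacy}\label{conj}

We now carry out the construction for a TCE map $f$. We treat two cases
together. In the \emph{finite case}, $h(f)<\infty$, an integer $p\ge2$ is
given, and we take $K$, $\nu$, $Z$ from Lemma~\ref{K} with property (ii).
In the \emph{flat case}, $h_c(f)=0$, and we take them with property (i).

Take $M$ from Lemma~\ref{average} for $Z$, and use Theorem~\ref{maint}
with $M_1=M+b$. Put $\kappa_R'=\kappa_R/(2R+2)$. We may assume that
$\eps_R\le\kappa'_R/3$, so that~\eqref{slow} gives
$\exp(\kappa'_{R(u)}u)\ge8$. Let
\[
F(t)=2\NN_Z(\lfloor t\rfloor)+t+4.
\]

\begin{lemma}\label{choice}
There are a profile $\Theta$, a gauge $\psi$, a function $R$ and a number
$u_0$ as in Theorem~\ref{maint}, and $\delta>0$, such that
\begin{equation}\label{count}
\kappa'_{R(u)}\psi(u)\ge3\log F(\delta u)\qquad\text{for }u\ge u_0.
\end{equation}
In the finite case $\Theta(t)=t^p$ and $R\equiv p$. In the flat case
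$\Theta$ is flat.
\end{lemma}

\begin{proof}
In the finite case $\log F(t)=O(t+1)$. Take $\psi(u)=\eps_pu/4$, then
$\delta$ small, and then $u_0$ large.

In the flat case $\log F(t)=o(t)$. Let $\psi$ be the minimum of $u/2$ and
the least concave majorant of $\sqrt{u\log F(u)}$. It is a gauge,
$\psi(u)=o(u)$, and $\psi(u)/\log F(u)\to\infty$. Put $\delta=1$. For a
constant $R\ge3$, both~\eqref{count} and the second line of~\eqref{slow}
hold for all $u$ from some $u_R$ on. We may assume that $u_R$ increases
to $\infty$. Put $R(u)=R$ on $[u_R,u_{R+1})$, and
$\delta_i=2^{-i}\exp(-2u_{i+2})$. If $u<u_{R+1}$, the terms with
$i\ge R-1$ contribute at most 1 to the exponent at $e^{-2u}$. So this
exponent is at most $R$. Finally, take $u_0\ge u_3$ large.
\end{proof}

Note that by~\eqref{count}, $\kappa'_{R(u)}u\to\infty$ as $u\to\infty$.

Next we approximate $f$ by piecewise monotone maps. Given $N$, choose a
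finite set $Z_N\subset Z$ containing $\min Z$ and $\max Z$. Call the
closures of the components of $I\setminus Z_N$ \emph{pieces}, and call a
piece a \emph{block} if its interior meets $Z$. We require that
$\tau>N$ for every block, and that $Z_N$ has the least possible
cardinality. Then the union of two adjacent pieces with endpoints in
$Z_N$ has $\tau\le N$, so there are at most $2\NN_Z(N)+3$ pieces. Writing
$n(P)=\min\{\tau(P),N\}$, we get for every $n$
\begin{equation}\label{pieces}
\#\{P:n(P)\le n\}\le F(n).
\end{equation}

Let $f_N$ be the continuous map that is affine on each block and equal to
$f$ on $Z_N$ and on the other pieces. It is monotone on every piece. We
have $\tau(f(x),f_N(x))\ge N$ for all $x$, so $f_N\to f$ uniformly. The
closure of each component of $I\setminus Z$ is a piece for all large $N$.

For $z\in Z_N$ let $w(z)$ be the $\nu$ measure of the piece whose left
endpoint is $z$, or 0 if there is no such piece. Then $\sum w(z)=1$. We
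call $z$ \emph{heavy} if $w(z)>0$. A heavy point is an endpoint of a
block that meets $K$.

The following construction is a version of Thurston's pullback
(see~\cite{MvS}). Fix $A_0\ge e^{u_0}$. Let $\phi:I\to I$ be
nondecreasing, possibly discontinuous, with $\phi(0)=0$ and $\phi(1)=1$.
For a piece $P=[x,y]$ and $A\ge A_0$, let $\ell_P(A)$ be the length of a
lap over which the integral of $A\Theta(q)$ equals
$|\phi(f(y))-\phi(f(x))|$. Here $q$ is quadratic if $x,y\in Z_N$ and
linear otherwise. Take the least $A\ge A_0$ with
$\sum_P\chi(\ell_P(A))\le1/4$.

Divide $I$ into possibly degenerate intervals $P^*$ of length
$\ell_P(A)$ and $z^*$ of length $w(z)(1-\sum_P\ell_P(A))$, in the same
order as the pieces $P$ and the points $z\in Z_N$. Let
$Y=\bigcup z^*$. Let $g$ be the model that equals $\phi(f(z))$ on $z^*$
and goes from $\phi(f(x))$ to $\phi(f(y))$ on $[x,y]^*$. Finally, let
$\tilde\phi(z)$ be the left endpoint of $z^*$. For $x\in P\setminus Z_N$,
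let $\tilde\phi(x)$ be the point of $P^*$ that $g$ maps to
$\phi(f_N(x))$. Then $\tilde\phi$ is nondecreasing, it fixes 0 and 1, and
$g\circ\tilde\phi=\phi\circ f_N$.

The sum $\sum_P\chi(\ell_P(A))$ is strictly decreasing in $A$ as long as
its value is in $(0,1)$. So $A$, and then $\tilde\phi(x)$ for each $x$,
depend continuously on finitely many values of $\phi$. The functions
$\phi$ form a compact convex set in the topology of pointwise
convergence. By the Schauder--Tychonoff theorem there is $\phi_N$ with
$\tilde\phi_N=\phi_N$. Let $g_N$ be the corresponding model and $A_N$ its
parameter. Then
\[
g_N\circ\phi_N=\phi_N\circ f_N.
\]

For an interval $W=[x,y]$ write $\widehat W=[\phi_N(x),\phi_N(y)]$. If
$W$ lies in one piece, then $g_N$ is monotone on $\widehat W$. Cutting an
arbitrary $W$ at the points of $Z_N$, we get
\begin{equation}\label{hat}
g_N(\widehat W)=\widehat{f_N(W)},\qquad
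|\widehat W\cap Y|\le\sum_{z\in W\cap Z_N}w(z).
\end{equation}
If all heavy points lie in the interior of $W$, then
$|\widehat W|\ge3/4$. Put $L_2=L_1+4b+1$.

\begin{lemma}\label{short}
The following statements hold for all large $N$, whatever $A_0$ is.
\begin{enumerate}
\item[(a)] Every point of $\phi_N(I)$ is $m$-regular for $g_N$ if
$m\le N/(4b)$.
\item[(b)] Let $m\ge1$ and $u=m\log A_N$. If $W$ meets $Z$ and
$L_2m\le\min\{\tau(W),N\}$, then $\widehat W$ meets each lap of $g_N$ in
a set of length at most $\exp(-\kappa'_{R(u)}u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{pseudo},
\begin{equation}\label{close}
\tau(f^j(x),f_N^j(x))\ge N/2\qquad\text{for all }x\in I,\ j\le m.
\end{equation}
Let $k\le n\le m$, and suppose that $j$ is counted in
$\crit(\phi_N(x),k)$ because of a point of $z^*$. Put $W=[f_N^j(x),z]$.
Since $g_N$ is constant on $z^*$, we have
$|g_N^{k-j}(\widehat W)|\le1/2$.

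Suppose that $f^{k-j}(W)=I$. Then by~\eqref{close} the endpoints of
$f_N^{k-j}(W)$ are close to 0 and 1. The heavy points are close to
$K\subset(0,1)$, so for large $N$ they all lie in the interior of
$f_N^{k-j}(W)$. By~\eqref{hat} this gives
$|g_N^{k-j}(\widehat W)|\ge3/4$, a contradiction.

Hence $k-j<\rho_Z(f_N^j(x))$. So $j$ is counted for at most
$\min\{\rho_Z(f_N^j(x)),n\}$ values of $k\le n$. By~\eqref{rho}
and~\eqref{close}, this is at most $\min\{\rho_Z(f^j(x)),n\}+b$. By
Lemma~\ref{average} the sum over $j<n$ is at most $M_1n$. The set
$\phi_N(I)$ is forward invariant for $g_N$, so (a) follows.

(b) Let $z\in W\cap Z$. Suppose that $x\in W$, $j\ge1$, and $f_N^j(x)$ is
heavy. Take $y\in K$ with $\tau(f_N^j(x),y)>N$. By~\eqref{tri}
and~\eqref{pseudo}, $\tau(f^j(z),y)\ge L_2m-4bj$. By~\eqref{late} this
forces $j>m$.

So by (a) and~\eqref{hat}, Theorem~\ref{maint} applies to
$U=g_N(\widehat W)$. It gives $|U|\le e^{-\kappa_Ru}$, where $R=R(u)$.
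For $t=e^{-\kappa_Ru/(R+1)}$ we have $t\Theta(t)\ge t^{R+1}\ge|U|$.
By~\eqref{lap}, $\widehat W$ meets each lap in a set of length at most
$8t\le e^{-\kappa'_Ru}$.
\end{proof}

The next lemma closes the argument: short laps make the map steep, and a
steep map needs only short laps.

\begin{lemma}\label{bounded}
If $A_0$ is large enough, then $A_N=A_0$ for all large $N$.
\end{lemma}

\begin{proof}
If $A_N>A_0$, then $\sum_P\chi(|P^*|)=1/4$. We show that this sum is in
fact small when $A_0$ is large. Put $a=\delta\log A_0/(2L_2)$. We may
assume that $a\ge1$.

Let $n=n(P)\ge L_2$. Apply Lemma~\ref{short}(b) to $W=P$ and
$m=\lfloor n/L_2\rfloor$. Then $\delta u\ge an$. By the concavity of
$\psi$ and~\eqref{count},
\[
\chi(|P^*|)\le\exp\big(-\psi(\kappa'_{R(u)}u)\big)
\le\exp\big(-\kappa'_{R(u)}\psi(u)\big)\le F(an)^{-3}.
\]
By~\eqref{pieces}, these pieces contribute at most
$\sum_nF(n)F(an)^{-3}\le\sum_n(an)^{-2}\le2/a^2$. There are at most
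$F(L_2)$ other pieces. By~\eqref{lap}, their lengths $|P^*|$ tend to 0 as
$A_0\to\infty$, uniformly in $N$.
\end{proof}

Fix such a value $A=A_0$. By Helly's theorem and Remark~\ref{compact}, we
can pass to a subsequence along which $\phi_N\to\phi$ pointwise and
$g_N\to g$ in $C^1$. The map $g$ is $C^p$ in the finite case and
$C^\infty$ in the flat case.

For $W=[x,y]$ put $\mu(W)=|\phi(y)-\phi(x)|=\lim|\widehat W|$. Let
$m\ge1$ and $u=m\log A$. If $f^j(W)$ misses $K$ for $0\le j<m$, then for
large $N$ the intervals $f_N^j(W)$ contain no heavy points. So by
Theorem~\ref{maint},
\begin{equation}\label{miss}
\mu(W)\le\exp(-\kappa_{R(u)}u).
\end{equation}
If instead $W$ meets $Z$ and $\tau(W)\ge L_2m$, then by
Lemma~\ref{short}(b), \eqref{sum} and~\eqref{hat},
\begin{equation}\label{meet}
\mu(W)\le\nu(W)+3\exp(-\kappa'_{R(u)}u/2).
\end{equation}

\begin{lemma}\label{homeo}
The map $\phi$ is a homeomorphism, and $g\circ\phi=\phi\circ f$.
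\end{lemma}

\begin{proof}
Suppose that $\phi$ is discontinuous at $x$. That is, $\mu(W)$ is bounded
away from 0 over all neighborhoods $W$ of $x$. By~\eqref{meet},
$x\notin Z$. So for small $W$ and large $N$ we have $f_N=f$ on $W$, and
$\widehat W$ lies in the closure of a lap. By~\eqref{lap}, $\mu(f(W))$ is
also bounded away from 0, so $\phi$ is discontinuous at $f(x)$. By
induction the whole orbit of $x$ misses $Z$. But then~\eqref{miss}
applies, for every $m$, to a small neighborhood of $x$. This is a
contradiction.

Thus $\phi$ is continuous. The maps $\phi_N$ are monotone, so they
converge uniformly, and $g\circ\phi=\phi\circ f$. If $\phi$ were constant
on a nondegenerate interval, it would be constant on all its images, and
hence on $I$. This is impossible, since $\phi$ fixes 0 and 1.
\end{proof}

We can now state and prove the main results.

\begin{theorem}\label{smooth}
An exact TCE map $f$ is conjugate to a $C^\infty$ map if and only if
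$h_c(f)=0$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{necessary}, by letting $s\to\infty$.
Sufficiency is Lemma~\ref{homeo} in the flat case.
\end{proof}

\begin{theorem}\label{finite}
For an exact map $f:I\to I$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] For some $r>1$, $f$ is conjugate to a $C^r$ map that shrinks
exponentially.
\item[(b)] For every finite $r$, $f$ is conjugate to a $C^r$ map that
shrinks exponentially.
\item[(c)] The map $f$ is TCE and has finite entropy.
\end{enumerate}
In particular, for $1\le r<\infty$, an exact TCE map is conjugate to a
$C^r$ map if and only if its entropy is finite.
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{necessary}.
Assume (c) and use the finite case with $p\ge r$. By Lemma~\ref{homeo},
it remains to show that $\mu(W)$ is exponentially small in $\tau(W)$.

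We need two estimates. First, if $W$ misses $K$, then~\eqref{lap},
\eqref{sum} and~\eqref{hat} give in the limit
\begin{equation}\label{Holder}
\mu(W)\le24\,\mu(f(W))^\beta,\qquad\beta=1/(2p+2).
\end{equation}
Second, let $x\notin Z$, and let $z\in Z$ be an endpoint of the component
of $I\setminus Z$ containing $x$. The maps $g_N$ and $g$ are
$A$-Lipschitz. So the distance from $\phi_N(x)$ to $z^*$ is at least
$A^{-1}|\phi_N(f_N(x))-\phi_N(f(z))|$, which tends to
$A^{-1}\mu(f([x,z]))\ge A^{-\tau(x,z)}$. Since $\rho_Z(x)\ge1$, we get
\begin{equation}\label{deriv}
|g'(\phi(x))|\ge\big(A^{-\rho_Z(x)}/2\big)^p\ge A^{-2p\rho_Z(x)}.
\end{equation}

Let $n=\tau(W)$ be large, and put $m=\lfloor\eta n\rfloor$, where
$\eta<1/4$ is a small constant. If $f^j(W)$ misses $K$ for all $j<m$, we
are done by~\eqref{miss}. Otherwise let $j<m$ be the first time at which
it meets $K$. By~\eqref{meet} and Lemma~\ref{K}(ii),
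$\mu(f^j(W))=O(e^{-an})$ for some $a>0$ that does not depend on $\eta$.

Fix $x\in W$ and write $\rho_i=\rho_Z(f^i(x))$ for $i<j$. If $\rho_i<m$,
then $\rho_Z\le\rho_i+b$ on $f^i(W)$ by~\eqref{rho}. So
by~\eqref{deriv},
\[
\mu(f^i(W))\le A^{2p(\rho_i+b)}\mu(f^{i+1}(W)).
\]
By Lemma~\ref{average}, the sum of these $\rho_i$ is at most $Mm$, and
there are at most $M$ times with $\rho_i\ge m$. At those times we
use~\eqref{Holder}. Altogether,
\[
\mu(W)=O\big(A^{2p(M+b)m}\exp(-a\beta^Mn)\big).
\]
This is exponentially small in $n$ if $\eta$ is small enough.
\end{proof}

\begin{remark}
We cannot allow $r=\infty$ in (b). If $g$ is $C^\infty$ and $W$ is a
neighborhood of an accumulation point of $C(g)$, then by
Lemma~\ref{Rolle}, $(\max|g'|)^{-\tau(W)}=O(|W|^s)$ for every $s$. So an
exact $C^\infty$ map with infinitely many turning points never shrinks
exponentially.
\end{remark}

\section{Examples}\label{examp}

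Theorem~\ref{finite} turns piecewise affine examples into smooth ones. As
an illustration, we show that the phenomenon found in~\cite{MR} persists
in every finite smoothness. The example is transient in the same way as
those in~\cite{Ruette} and~\cite{BB}.

Let $f(x)=100x$ on $[0,1/100]$ and $f(1)=0$. Divide $[1/100,1)$, from
left to right, into one interval of generation 0 and
$2\lfloor10^n/n^2\rfloor$ intervals of generation $n$ for each $n\ge1$.
Their lengths are proportional to $20^{-n}$. Map each interval of
generation $n$ affinely onto $[0,100^{-n}]$, alternately reversing and
preserving orientation.

The map $f$ is Lipschitz, so its entropy is finite. The iterate $f^{n+1}$
maps an interval of generation $n$ affinely onto $I$. So every
nondegenerate interval grows until it meets $C$; later it contains 0, and
then it covers $I$. Each critical orbit visits $[1/200,1]$ at most three
times, so $f$ is TCE by Remark~\ref{nonrec}. Thus $f$ is conjugate to a
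$C^r$ map for every finite $r$. It is not conjugate to a $C^\infty$ map,
since $h_c(f)\ge\log10$.

By~\cite[Theorem~3.3]{MR}, a nondecreasing semiconjugacy to a map of
constant slope $\lambda$ gives a nonatomic probability measure that $f$
multiplies by $\lambda$ on each interval of monotonicity. This would mean
that
\[
1=\frac2\lambda+\sum_{n\ge1}2\left\lfloor\frac{10^n}{n^2}\right\rfloor
\lambda^{-n-1}.
\]
The right-hand side is infinite for $\lambda<10$ and smaller than 1 for
$\lambda\ge10$. So there is no such semiconjugacy.

Our last theorem shows what can happen without the TCE condition.

\begin{theorem}\label{hier}
For every real $r\ge1$ there is an exact, countably piecewise monotone
$C^r$ map $g$ with $h_c(g)=0$ that is not conjugate to any $C^s$ map with
$s>r$.
\end{theorem}

\begin{proof}
Fix an integer $p>r$. On $[0,1/2]$ all our maps equal $1-(1-2x)^{p+1}$.
Let $\xi:I\to[0,1/2]$ be the inverse of this branch, so that
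$\xi(y)\le y/2$. On $[1/2,1]$ we prescribe the values at a set of
\emph{nodes}, starting with the value 1 at $1/2$ and the value 0 at 1. On
an \emph{arc} $[y,y']$ between consecutive nodes, the derivative is a
nonzero multiple of $((x-y)(y'-x))^p$. The \emph{height} of an arc is the
length of its image.

Suppose that the nodes accumulate only at 1, that the values at them tend
to 0, and that $\text{height}/\text{length}^r\to0$. Then the map is
$C^r$. Indeed, its derivatives of orders $1\le l\le\lfloor r\rfloor$
vanish at the nodes and are $O(\text{height}/\text{length}^l)$ on each
arc, and the last of them has bounded H\"older constants on the arcs.

First we show that if there are finitely many nodes and all of them are
eventually mapped to 0, then the map is exact. Let $Q$ be the union of
their orbits. Every nondegenerate interval that meets $Q$ eventually
covers $I$. In particular, preimages of $Q$ accumulate at each point of
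$Q$ from each side in $I$. Suppose that the images of an open interval $J$
never meet $Q$. The Schwarzian derivative is negative, so the map
expands the Poincar\'e metrics of the components of $I\setminus Q$,
uniformly on compact sets (see~\cite[Chapter~IV]{MvS}). Since 0 is
repelling, every orbit that misses $Q$ returns infinitely often to a
fixed compact subset of $I\setminus Q$. So the Poincar\'e lengths of the
images of $J$ tend to infinity, and infinitely many of these images meet
that compact set. Then one of them contains a preimage of $Q$, a
contradiction.

Let $g_1$ have only the nodes $1/2$ and 1. For $k\ge2$ we get $g_k$ from
$g_{k-1}$ by adding nodes. Put $r_k=r+k^{-1/2}$. Choose a small
$\delta=\delta_k\le\delta_{k-1}/(4k)$, where $\delta_1=1$. Then choose a
large $m=m_k\ge k$, increasing in $k$, with $2^{-m}\le\delta^r/k$. Then
choose a large $n=n_k\ge kmr_k^k$. Put
\[
\lambda_i=2^{-n/r_k^i}\quad(0\le i\le k),\qquad
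N_k=\lceil\lambda_k^{-1/2}\rceil,\qquad W_0=\xi^n(I).
\]
For $1\le i\le k$, the \emph{window} $W_i$ has left endpoint
$1-(k+1-i)\delta$. It consists of arcs of length $\lambda_i$, namely $k$
of them if $i<k$ and $N_k$ of them if $i=k$. Each of these arcs is mapped
onto $\xi^m(W_{i-1})$. All new nodes are eventually mapped to 0, so $g_k$
is exact.

The arcs in $W_i$ have heights $O(\lambda_{i-1})=O(\lambda_i^{r_k})$,
with a constant that does not depend on $n$. So for large $n$ their
heights are at most $\lambda_i^r/k$, and $|W_i|\le\delta/2$. An arc
joining two windows of stage $k$ has length at least $\delta/2$ and height
at most $2^{-m}$. The arc joining stage $k$ to stage $k+1$ has length at
least $\delta/4$ and the same bound on the height. So $g=\lim g_k$ is
$C^r$.

Some iterate of $g_k$ maps all intervals of length $1/k$ onto $I$. We
make all later changes so small that under the same iterate of $g$ the
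images of these intervals contain $1/2$. Then $g$ is exact.

Let us check that $h_c(g)=0$. A window of stage $k$ has $\tau\ge n_k$.
The interval from the first window of stage $t$ to 1 is mapped into
$\xi^{m_t}(I)$, so it has $\tau>t$. Thus an interval with endpoints in
$C(g)$ and $\tau\le t$ either contains one of at most $t^2$ joining arcs
or lies in a window with $n_k\le t$. So
\[
\NN_{C(g)}(t)\le t^2+\sum_{n_k\le t}(k^2+N_k).
\]
Since $r_k^k\to\infty$, we have $\log N_k=o(n_k)$, and this bound is
subexponential.

Finally, suppose that $g$ is conjugate to a $C^s$ map, $r<s<\infty$, with
Lipschitz constant $\Lambda$. For a large $k$, let $e^{-a_i}$ be the
length of $W_i$ in the new coordinate. Then $a_0\le n\log\Lambda$. The
image of each arc of $W_i$ has length at least
$\Lambda^{-m}e^{-a_{i-1}}$. Each window with $i<k$ contains
$k-1\ge\lceil s\rceil$ turning points, and $W_k$ contains $N_k-2$ arcs
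whose endpoints are turning points. By Lemma~\ref{Rolle},
\[
a_i\le\frac{a_{i-1}}s+O(m)\quad(1\le i<k),\qquad
\log N_k\le\frac{a_{k-1}}s+O(m),
\]
with constants that do not depend on $k$. Since $s>1$, we get
$\log N_k\le s^{-k}n\log\Lambda+O(m)$. Multiplying by $r_k^k/n$, we obtain
\[
\frac{\log2}2\le\Big(\frac{r_k}s\Big)^k\log\Lambda+O(1/k).
\]
The right-hand side tends to 0, which is a contradiction.
\end{proof}

\end{document}
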